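\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\HH}{\mathbf{H}^{-\mathbf{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\newcommand{\avg}{\frac1N\sum_{j=1}^N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
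\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A Short Proof of the LDP for Stochastic Currents]{A Short Proof of the Large Deviation Principle for Stochastic Currents of Mean Field Systems with Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Budhiraja and Conroy for the path empirical measure and the stochastic current of weakly interacting diffusions with vanishing, possibly degenerate noise. The rate function and the topology are unchanged. For the upper bound we evaluate the Bou\'e--Dupuis formula at a single well chosen sample point, which leaves a deterministic compactness problem. The lower bound is one application of Gronwall's inequality. Currents are written as integrals of a bounded Hilbert space valued kernel, and their convergence in norm comes from the compactness of a Hilbert--Schmidt operator. The proof also removes a hypothesis that restricted the lower bound to purely atomic initial laws.
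\end{abstract}

\maketitle

\section{Introduction}

Let $N$ particles in $\R^d$ evolve over the time interval $[0,T]$ according to
\begin{equation}\label{eq:model}
dX_j^N(t)=b\big(X_j^N(t),V^N(t)\big)\,dt+\eps_N\,\sigma\big(X_j^N(t),V^N(t)\big)\,dW_j(t),\qquad X_j^N(0)=x_j^N,
\end{equation}
where $V^N(t)\doteq\frac1N\sum_j\delta_{X_j^N(t)}$, the $W_j$ are independent Brownian motions in $\R^m$, and $\eps_N\in(0,1]$ tends to $0$. The path empirical measure and the stochastic current of the system are
\begin{equation}\label{eq:objects}
\mu^N\doteq\avg\delta_{X_j^N},\qquad \il\sJ^N,\varphi\ir=\avg\int_0^T\varphi\big(t,X_j^N(t)\big)\circ dX_j^N(t),
\end{equation}
where $\varphi$ is a test vector field and $\circ$ indicates Stratonovich integration.

Orrieri \cite{Orr} proved a large deviation principle (LDP) for $(V^N,\sJ^N)$ at speed $N/\eps_N^2$ when $\sigma$ is the identity, with the currents in a negative Sobolev space under its weak topology. Budhiraja and Conroy \cite{BC} obtained the LDP for $(\mu^N,\sJ^N)$, in the norm topology and for nonconstant, degenerate $\sigma$. More recently, Pesce \cite{Pes} treated $V^N$ by viscosity solution methods, for additive noise on the torus and without currents. We know of no proof of the theorem of \cite{BC} other than the original one, and our purpose is to give a simpler one.

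The argument in \cite{BC} follows the weak convergence method of \cite{BDF}. After applying the variational formula of Bou\'e and Dupuis \cite{BouDup}, it proves tightness of random empirical measures of paths and relaxed controls, and identifies their limits through truncated generators. The currents are handled by Fourier expansions, spatial cutoffs, a multiplier estimate in fractional Sobolev spaces and a Rellich type theorem. The lower bound needs all of this, together with a weak uniqueness theorem.

We keep the variational formula and replace the rest by three observations.
\begin{enumerate}[(a)]
\item A random variable is at most its mean at some sample point. We apply this to the sum of the control cost, a penalty for missing a given closed set, and a large multiple of the error due to the noise. The result is one \emph{deterministic} configuration of $N$ paths that lies in the set, has the right cost, and nearly solves the noiseless equation. Limits of random measures are therefore not needed, and a single compactness lemma gives both the upper bound and the compactness of level sets.
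\item Point evaluation of test fields is a bounded Lipschitz function of the spatial point, with values in the space of currents. Hence $\sJ^N$ is given by ordinary Hilbert space valued integrals, and the linear map from velocities to currents is Hilbert--Schmidt.
\item For the lower bound, deterministic controls suffice. We sample $N$ paths from the target law, match them with the initial positions, and compare each particle directly with its path.
\end{enumerate}

Several of these ingredients have precedents. Reading a particle system, for fixed noise, as a McKean--Vlasov equation on the probability space $\{1,\dots,N\}$ is an idea of Tanaka \cite{Tan}, developed in \cite{CDFM}. Comparing a noisy control problem with a noiseless one is familiar from variational proofs of theorems of Schilder type \cite{BLT,BouDup}. Our controlled pairs are a version of the Lagrangian formulation of mean field control in \cite{CLOS}. The expression of a current as a stochastic integral of Dirac masses is the guiding formula of \cite{FGGT,FT}. Controls are sampled from the target law in \cite{BC,BDF}, deterministic recovery sequences are used in \cite{FLOS,Orr}, and our Gronwall estimate is a quantitative form of the uniqueness argument for \cite[Lemma 3.4]{BC}. The only results we quote, however, are the Bou\'e--Dupuis formula and textbook facts.

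\subsection{Organization.}
Section \ref{sec:prelim} contains the assumptions, the definitions and the theorem. The theorem is deduced from two lemmas in Section \ref{sec:laplace}, and these are proved in Section \ref{sec:lemmas}. The Appendix checks the bounds on the kernel in (b), and shows by example that the extra assumption on $\sigma$ in the lower bound cannot be omitted.

\subsection{Notation.}\label{sec:notation}
We write $\sX\doteq\sC([0,T],\R^d)$, with supremum norm $\|\cdot\|_\infty$, and $\|\cdot\|_2$ for the $L^2$ norm on $[0,T]$. For matrices and other linear maps, $|\cdot|$ is the Hilbert--Schmidt norm. The letter $C$ stands for constants that depend only on $d,m,T$ and on the parameters $L,U,\bs$ introduced below.

For $S=\R^d$ or $\sX$, $\sP_1(S)$ is the space of probability measures on $S$ with a first moment, under the Wasserstein distance $d_1$, the least expected distance in a coupling. Convergence in $d_1$ amounts to weak convergence together with convergence of first absolute moments. Between two empirical measures of $N$ points each, some permutation is an optimal coupling. See \cite[Theorem 7.12 and the Introduction]{Vil} for these two facts. The time $t$ marginal of $\mu\in\sP_1(\sX)$ is $\mu(t)$, so that $d_1(\mu(t),\nu(t))\le d_1(\mu,\nu)$.

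\section{Preliminaries and Main Result}\label{sec:prelim}

The $W_j$ are Brownian motions on a filtered space $(\Omega,\sF,P,\{\sF(t)\})$ satisfying the usual conditions, and $E$ is the expectation under $P$.

\subsection{Main Conditions.}
The first two conditions are those of \cite{BC} and are in force throughout.

\begin{condition}\label{c:lip}
For some $L<\infty$ we have $|\sigma|\le L$ and, for all $x,y\in\R^d$ and $\nu,\nu'\in\sP_1(\R^d)$,
\[
|b(x,\nu)-b(y,\nu')|+|\sigma(x,\nu)-\sigma(y,\nu')|\le L\big(|x-y|+d_1(\nu,\nu')\big).
\]
\end{condition}

\begin{condition}\label{c:init}
The points $x_j^N$ are nonrandom, $\sup_N\frac1N\sum_j|x_j^N|^2<\infty$, and $V^N(0)$ converges weakly to a probability measure $\mu_0$.
\end{condition}

Thus \eqref{eq:model} has a unique strong solution, $\mu_0$ has a second moment, and $d_1(V^N(0),\mu_0)\to0$. We increase $L$ so that $|b(0,\delta_0)|\le L$. The third condition is needed only for the lower bound.

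\begin{condition}\label{c:sigma}
The coefficient $\sigma(x,\nu)=\sigma(\nu)$ does not depend on $x$.
\end{condition}

\subsection{Stochastic Currents.}
Fix a bounded open interval $U\supset[0,T]$ and $\bs=(s_1,s_2)\in(\frac12,1)\times(\frac d2+1,\infty)$. On $\sD\doteq\sC_c^\infty(U\times\R^d,\R^d)$ consider the norm of $H^{s_1}(U,H^{s_2}(\R^d,\R^d))$,
\[
\|\varphi\|_{\bs}^2\doteq\int_U\|\varphi(t,\cdot)\|_{H^{s_2}}^2\,dt+\int_U\int_U\frac{\|\varphi(t,\cdot)-\varphi(r,\cdot)\|_{H^{s_2}}^2}{|t-r|^{1+2s_1}}\,dt\,dr .
\]
Let $\HH$ be the separable Hilbert space of linear functionals $F$ on $\sD$ for which the norm
$\|F\|_{-\bs}\doteq\sup\{|\il F,\varphi\ir|:\varphi\in\sD,\ \|\varphi\|_\bs\le1\}$
is finite. For $(t,x)\in[0,T]\times\R^d$, $v\in\R^d$ and $B\in\R^{d\times d}$, put
\[
\il K(t,x)v,\varphi\ir\doteq\varphi(t,x)\cdot v,\qquad \il K'(t,x)B,\varphi\ir\doteq\operatorname{Tr}\big(D_x\varphi(t,x)B\big).
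\]
By Sobolev embedding (see Section \ref{sec:kernel}), $K(t,x)$ and $K'(t,x)$ are linear maps into $\HH$, Borel in $(t,x)$, and
\begin{equation}\label{eq:K}
|K(t,x)|+|K'(t,x)|\le C,\qquad |K(t,x)-K(t,y)|\le C\big(1\wedge|x-y|\big).
\end{equation}
We can therefore define, by Bochner and It\^o integrals in $\HH$,
\begin{equation}\label{eq:J}
\sJ^N\doteq\avg\left(\int_0^TK\big(t,X_j^N(t)\big)\,dX_j^N(t)+\frac{\eps_N^2}{2}\int_0^TK'\big(t,X_j^N(t)\big)(\sigma\sigma^{\mathsf T})\big(X_j^N(t),V^N(t)\big)\,dt\right).
\end{equation}
Pairing with $\varphi\in\sD$ gives the It\^o form of the Stratonovich integral in \eqref{eq:objects}. So $\sJ^N$ is the pathwise realization of the current considered in \cite{BC}, which is a.s.\ unique by separability.

\subsection{Rate Function.}
Let $\sR_1$ be the space of measures $r_t(dy)\,dt$ on $[0,T]\times\R^m$ with a first moment, where each $r_t$ is a probability measure, under the Wasserstein distance. Let $(X,\rho)$ be the coordinates on $\sX\times\sR_1$. For $(\mu,\sJ)\in\sP_1(\sX)\times\HH$, the rate function of \cite{BC} is
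\begin{equation}\label{eq:I}
I(\mu,\sJ)\doteq\inf_\Theta E_\Theta\left[\frac12\int_0^T\int_{\R^m}|y|^2\rho_t(dy)\,dt\right],\qquad \inf\emptyset=\infty .
\end{equation}
Here $\Theta$ runs over the laws on $\sX\times\sR_1$ for which this expectation is finite, $X$ has law $\mu$, $X(0)$ has law $\mu_0$,
\[
dX(t)=b(X(t),\mu(t))\,dt+\sigma(X(t),\mu(t))\int_{\R^m}y\,\rho_t(dy)\,dt\qquad\text{a.s.},
\]
and $\il\sJ,\varphi\ir=E_\Theta\int_0^T\varphi(t,X(t))\cdot dX(t)$ for all $\varphi\in\sD$.

We will work with ordinary controls, and allow an error in the equation.

\begin{definition}\label{d:pair}
A \emph{controlled pair} is a random element $(X,u)$ of $\sX\times L^2([0,T],\R^m)$, defined on any probability space with expectation $\EE$, such that $\EE\|X\|_\infty$ and the \emph{cost} $c(X,u)\doteq\frac12\EE\|u\|_2^2$ are finite. With $\mu$ the law of $X$, its \emph{velocity}, \emph{residual} and \emph{current} are
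\begin{gather*}
v(t)\doteq b(X(t),\mu(t))+\sigma(X(t),\mu(t))u(t),\qquad R(t)\doteq X(t)-X(0)-\int_0^tv(r)\,dr,\\
\sJ(X,u)\doteq\EE\int_0^TK(t,X(t))v(t)\,dt .
\end{gather*}
We set $Z(X,u)\doteq(\mu,\sJ(X,u))$, and call the pair a \emph{solution} if $R=0$ a.s.\ and $\mu(0)=\mu_0$.
\end{definition}

The current is well defined because $K$ is bounded and
\begin{equation}\label{eq:growth}
|v(t)|\le L\big(1+|X(t)|+\EE|X(t)|+|u(t)|\big).
\end{equation}
If $\Theta$ is admissible in \eqref{eq:I} and $u(t)\doteq\int y\,\rho_t(dy)$, then $(X,u)$ is a solution with $Z(X,u)=(\mu,\sJ)$, and its cost is at most that of $\Theta$ by Jensen's inequality. Conversely, for any solution with $Z(X,u)=(\mu,\sJ)$, the law of $(X,\delta_{u(t)}(dy)\,dt)$ is admissible and has the same cost. Hence
\begin{equation}\label{eq:I2}
I(z)=\inf\big\{c(X,u):(X,u)\text{ is a solution and }Z(X,u)=z\big\}.
\end{equation}

\subsection{Main Result.}
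Let $Z^N\doteq(\mu^N,\sJ^N)$ and $a_N\doteq N/\eps_N^2$. The space $\HH$ carries its norm topology.

\begin{theorem}[LDP]\label{main}
Under Conditions \ref{c:lip} and \ref{c:init}, the set $\{I\le l\}$ is compact in $\sP_1(\sX)\times\HH$ for every $l<\infty$, and the following hold.
\begin{enumerate}[(i)]
\item For every closed $A\subset\sP_1(\sX)\times\HH$,
\[
\limsup_{N\to\infty}\frac1{a_N}\log P(Z^N\in A)\le-\inf_AI.
\]
\item If Condition \ref{c:sigma} also holds, then for every open $G\subset\sP_1(\sX)\times\HH$,
\[
\liminf_{N\to\infty}\frac1{a_N}\log P(Z^N\in G)\ge-\inf_GI.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.3]{BC} with one hypothesis fewer. There, part (ii) also assumes that $\int f\,dV^N(0)\to\int f\,d\mu_0$ for every $\mu_0$-integrable $f$. Taking for $f$ the indicator of the countable set $\{x_j^N: j\le N,\ N\ge1\}$ shows that this forces $\mu_0$ to be purely atomic. As in \cite{BC}, the corresponding bounds for $(V^N,\sJ^N)$ follow by the contraction principle.
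\end{remark}

\section{Variational Representation and Proof of the Main Result}\label{sec:laplace}

\subsection{Variational Representation.}
The formula of Bou\'e and Dupuis \cite{BouDup} (see \cite{BudDup} for general filtrations) states that, for a $k$-dimensional $\{\sF(t)\}$-Brownian motion $W$ and a bounded Borel function $f$ on $\sC([0,T],\R^k)$,
\begin{equation}\label{eq:BD}
-\log Ee^{-f(W)}=\inf_hE\left[\frac12\|h\|_2^2+f\Big(W+\int_0^\cdot h(t)\,dt\Big)\right],
\end{equation}
where $h$ runs over the progressively measurable $\R^k$-valued processes with $E\|h\|_2^2<\infty$. One may require $\|h\|_2$ to be a bounded random variable. Indeed, switching $h$ off when $\int_0^t|h|^2$ reaches $n$ does not increase the first term, and changes the second only on an event whose probability vanishes as $n\to\infty$.

Let $\sA_N$ be the set of progressively measurable $(\R^m)^N$-valued processes $u=(u_1,\dots,u_N)$ for which the random variable $c_N(u)\doteq\frac1{2N}\sum_j\|u_j\|_2^2$ is bounded. For $u\in\sA_N$ let $\bar X_1,\dots,\bar X_N$ solve
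\begin{equation}\label{eq:controlled}
d\bar X_j(t)=v_j(t)\,dt+\eps_N\sigma_j(t)\,dW_j(t),\qquad \bar X_j(0)=x_j^N,
\end{equation}
where
\[
\bar\mu^N\doteq\avg\delta_{\bar X_j},\qquad \sigma_j(t)\doteq\sigma\big(\bar X_j(t),\bar\mu^N(t)\big),\qquad v_j(t)\doteq b\big(\bar X_j(t),\bar\mu^N(t)\big)+\sigma_j(t)u_j(t).
\]
Define $\bar\sJ^N$ by \eqref{eq:J} with $\bar X_j$ and $\bar\mu^N(t)$ in place of $X_j^N$ and $V^N(t)$, and let $\bar Z^N\doteq(\bar\mu^N,\bar\sJ^N)$.

Since \eqref{eq:model} has a unique strong solution, $Z^N=\Phi_N(W)$ a.s.\ for a Borel map $\Phi_N$, where $W=(W_1,\dots,W_N)$. The system \eqref{eq:controlled} is \eqref{eq:model} driven by $\tilde W\doteq W+\eps_N^{-1}\int_0^\cdot u\,dt$. By Girsanov's theorem $\tilde W$ is a Brownian motion under a measure equivalent to $P$, and such a change of measure does not affect stochastic integrals. Thus $\bar Z^N=\Phi_N(\tilde W)$ a.s. For a Borel set $A$ and $0<M<\infty$, we apply \eqref{eq:BD} with $f=a_NM1_{A^c}\circ\Phi_N$ and $h=u/\eps_N$, and obtain
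\begin{equation}\label{eq:rep}
-\frac1{a_N}\log\Big(P(Z^N\in A)+e^{-a_NM}P(Z^N\notin A)\Big)=\inf_{u\in\sA_N}E\Big[c_N(u)+M1_{\{\bar Z^N\notin A\}}\Big].
\end{equation}

\subsection{Approximation and Compactness Properties.}
Let $u\in\sA_N$ and give $\{1,\dots,N\}$ the uniform distribution. For each fixed $\omega$ outside a null set, the map $j\mapsto(\bar X_j(\omega),u_j(\omega))$ is a controlled pair on this finite probability space. We call it the \emph{pair frozen at $\omega$}. Its path law is $\bar\mu^N$, its cost is $c_N(u)$, its velocity is $j\mapsto v_j$, and its residual and current are
\[
R_j(t)\doteq\eps_N\int_0^t\sigma_j(r)\,dW_j(r),\qquad \hat\sJ^N\doteq\avg\int_0^TK(t,\bar X_j(t))v_j(t)\,dt,
\]
all evaluated at $\omega$. We measure the effect of the noise by
\[
\Delta_N\doteq\avg\|R_j\|_\infty^2+\big\|\bar\sJ^N-\hat\sJ^N\big\|_{-\bs}^2 .
\]
The next two lemmas are proved in Section \ref{sec:lemmas}. The second involves no Brownian motion.

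\begin{lemma}\label{l:noise}
For every $N$ and every $u\in\sA_N$, $E\Delta_N\le C\eps_N^2$.
\end{lemma}

\begin{lemma}\label{l:compact}
\begin{enumerate}[(i)]
\item Every controlled pair satisfies
\[
\EE\big[\|X\|_\infty^2+\|v\|_2^2\big]\le C\,\EE\big[1+|X(0)|^2+\|u\|_2^2+\|R\|_\infty^2\big].
\]
\item Let $(X_n,u_n)$ be controlled pairs with residuals $R_n$. Suppose that the law of $X_n(0)$ converges weakly to $\mu_0$, and that
\[
\sup_n\EE|X_n(0)|^2<\infty,\qquad \EE\|R_n\|_\infty^2\to0,\qquad \limsup_{n\to\infty}c(X_n,u_n)\le l<\infty .
\]
Then a subsequence of $Z(X_n,u_n)$ converges in $\sP_1(\sX)\times\HH$ to a point $z$ with $I(z)\le l$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the Upper Bound.}
Let $A$ be closed and $l\doteq\liminf_N\big(-a_N^{-1}\log P(Z^N\in A)\big)$. We must show that $\inf_AI\le l$. We may assume that $l<\infty$, and we pass to a subsequence along which $l$ is the limit. With $M=l+1$, the left side of \eqref{eq:rep} is at most $l+o(1)$. By Lemma \ref{l:noise}, there are therefore $u^N\in\sA_N$ with
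\[
E\Big[c_N(u^N)+(l+1)1_{\{\bar Z^N\notin A\}}+\eps_N^{-1}\Delta_N\Big]\le l+o(1).
\]
The expression in brackets is at most its mean on an event of positive probability. Choose $\omega_N$ in this event and outside the exceptional null set. All three terms are nonnegative, so at the points $\omega_N$ we have
\[
c_N(u^N)\le l+o(1),\qquad \bar Z^N\in A\ \text{ for large }N,\qquad \Delta_N\to0 .
\]
Together with Condition \ref{c:init}, this shows that Lemma \ref{l:compact}(ii) applies to the pairs frozen at $\omega_N$. Hence, along a subsequence, $(\bar\mu^N,\hat\sJ^N)(\omega_N)$ converges to some $z$ with $I(z)\le l$. Since $\Delta_N(\omega_N)\to0$, the points $\bar Z^N(\omega_N)$ have the same limit. As $A$ is closed, $z\in A$. \qed

\subsection{Proof of the Lower Bound.}
Assume Condition \ref{c:sigma}. Let $G$ be open, and consider a solution $(X,u)$ of cost $l$ with $Z(X,u)=(\mu,\sJ)\in G$. We will find nonrandom controls $u^N$ such that
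\begin{equation}\label{eq:goal}
c_N(u^N)\to l\qquad\text{and}\qquad \bar Z^N\to(\mu,\sJ)\ \text{ in probability}.
\end{equation}
Then \eqref{eq:rep} with $A=G$ and $M=l+1$ gives $P(Z^N\in G)\ge e^{-a_N(l+o(1))}-e^{-a_N(l+1)}$. Since $a_N\to\infty$, it follows that $\liminf_Na_N^{-1}\log P(Z^N\in G)\ge-l$, which by \eqref{eq:I2} is the lower bound.

Let $v$ be the velocity of $(X,u)$. By Lemma \ref{l:compact}(i), $\EE\|v\|_2^2<\infty$. Take independent copies $(y_j,u_j,w_j)$, $j\ge1$, of $(X,u,v)$. By the strong law of large numbers, for empirical measures and in the Hilbert space $\HH$, we can fix one realization of this sequence such that
\begin{equation}\label{eq:lln}
\begin{gathered}
\eta_N\doteq d_1\Big(\avg\delta_{y_j},\mu\Big)\to0,\qquad \sJ_*^N\doteq\avg\int_0^TK(t,y_j(t))w_j(t)\,dt\to\sJ,\\
\frac1{2N}\sum_{j=1}^N\|u_j\|_2^2\to l,\qquad \sup_N\avg\|w_j\|_2^2<\infty,
\end{gathered}
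\end{equation}
and such that, for every $j$,
\[
y_j(t)=y_j(0)+\int_0^tw_j(r)\,dr,\qquad w_j(t)=b(y_j(t),\mu(t))+\sigma(\mu(t))u_j(t).
\]
For each $N$, relabel the first $N$ triples so that the $y_j(0)$ are optimally matched with the $x_j^N$. This leaves the averages in \eqref{eq:lln} unchanged and gives
\begin{equation}\label{eq:match}
\avg|x_j^N-y_j(0)|\le d_1(V^N(0),\mu_0)+\eta_N\to0 .
\end{equation}
Use the control $u^N\doteq(u_1,\dots,u_N)$ in \eqref{eq:controlled}. Then $c_N(u^N)\to l$. Put
\[
D_N(t)\doteq\eta_N+\avg\sup_{r\le t}|\bar X_j(r)-y_j(r)|,
\]
so that $d_1(\bar\mu^N(t),\mu(t))\le D_N(t)$ and $d_1(\bar\mu^N,\mu)\le D_N(T)$. Because $\sigma$ does not depend on $x$,
\[
|v_j(t)-w_j(t)|\le L|\bar X_j(t)-y_j(t)|+L\big(1+|u_j(t)|\big)D_N(t).
\]
Averaging over $j$, we get
\begin{equation}\label{eq:vw}
\avg|v_j(t)-w_j(t)|\le g_N(t)D_N(t),\qquad g_N(t)\doteq L\Big(2+\avg|u_j(t)|\Big),
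\end{equation}
and $\sup_N\int_0^Tg_N\,dt<\infty$ by \eqref{eq:lln}. Consequently
\[
D_N(t)\le D_N(0)+\Delta_N^{1/2}+\int_0^tg_N(r)D_N(r)\,dr .
\]
By Gronwall's inequality, \eqref{eq:match} and Lemma \ref{l:noise}, $D_N(T)\to0$ in probability. Thus $\bar\mu^N\to\mu$ in probability.

For the currents, write
\[
K(t,\bar X_j)v_j-K(t,y_j)w_j=K(t,\bar X_j)(v_j-w_j)+\big(K(t,\bar X_j)-K(t,y_j)\big)w_j .
\]
By \eqref{eq:K}, $K$ is bounded and $|K(t,x)-K(t,y)|^2\le C|x-y|$. So \eqref{eq:vw} and the Cauchy--Schwarz inequality give
\[
\big\|\hat\sJ^N-\sJ_*^N\big\|_{-\bs}\le CD_N(T)\int_0^Tg_N(t)\,dt+C\Big(D_N(T)\,\avg\|w_j\|_2^2\Big)^{1/2},
\]
which tends to $0$ in probability. Since $\sJ_*^N\to\sJ$ and $\|\bar\sJ^N-\hat\sJ^N\|_{-\bs}^2\le\Delta_N$, this proves \eqref{eq:goal}. \qed

\subsection{Rate Function Property.}
Suppose that $I(z_n)\le l$ for all $n$. By \eqref{eq:I2} there are solutions with $Z(X_n,u_n)=z_n$ and $c(X_n,u_n)\le l+1/n$. By Lemma \ref{l:compact}(ii), a subsequence of $z_n$ converges to a point of $\{I\le l\}$. \qed

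\section{Proofs of Key Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{l:noise}.}
Doob's inequality gives $E\|R_j\|_\infty^2\le4L^2T\eps_N^2$. By \eqref{eq:J} and \eqref{eq:controlled},
\[
\bar\sJ^N-\hat\sJ^N=\avg\left(\eps_N\int_0^TK(t,\bar X_j(t))\sigma_j(t)\,dW_j(t)+\frac{\eps_N^2}2\int_0^TK'(t,\bar X_j(t))(\sigma_j\sigma_j^{\mathsf T})(t)\,dt\right).
\]
Both integrands are bounded by $C$. By the It\^o isometry in $\HH$, each summand has second moment at most $C\eps_N^2$, and hence so does their average. \qed

\subsection{Proof of Lemma \ref{l:compact}.}
(i) We may assume that the right side is finite. Let $X^*(t)\doteq\sup_{r\le t}|X(r)|$ and $\xi\doteq|X(0)|+LT+L\sqrt T\|u\|_2+\|R\|_\infty$. By \eqref{eq:growth},
\[
X^*(t)\le\xi+L\int_0^t\big(X^*(r)+\EE X^*(r)\big)\,dr .
\]
Taking expectations and using Gronwall's inequality gives $\EE X^*(T)\le C\,\EE\xi$. Using it again, now pathwise, gives $\|X\|_\infty\le C(\xi+\EE\xi)$. This and \eqref{eq:growth} imply (i).

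\medskip
(ii) Let $v_n$ be the velocity of $(X_n,u_n)$ and $\nu_n$ the law of $X_n$. By (i),
\begin{equation}\label{eq:moments}
\sup_n\EE\big[\|X_n\|_\infty^2+\|v_n\|_2^2\big]<\infty .
\end{equation}

\emph{Step 1: the paths.} The path $X_n-R_n=X_n(0)+\int_0^\cdot v_n\,dt$ is $\frac12$-H\"older with constant $\|v_n\|_2$. By \eqref{eq:moments} and the Arzel\`a--Ascoli theorem, the laws of these paths are tight. As $R_n\to0$ in probability, $X_n$ converges in law along a subsequence. By Skorokhod's representation theorem we may suppose that the $X_n$ live on one probability space and converge a.s.\ to some $X$. We enlarge this space and draw each $u_n$ from its conditional law given $X_n$. This preserves the law of each pair, and hence the hypotheses and $Z(X_n,u_n)$. By \eqref{eq:moments}, $\EE\|X\|_\infty^2<\infty$ and $\EE\|X_n-X\|_\infty\to0$. So the law $\mu$ of $X$ satisfies $d_1(\nu_n,\mu)\to0$ and $\mu(0)=\mu_0$.

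\emph{Step 2: the equation.} Let $\LL^p$ denote the $L^p$ spaces over the product of this probability space with $[0,T]$. Along a further subsequence, $u_n$ converges weakly in $\LL^2$ to some $u$, and $c(X,u)\le l$ by weak lower semicontinuity of the norm. Let $v\in\LL^2$ be the velocity of $(X,u)$. By Condition \ref{c:lip} and dominated convergence, for every bounded measurable $\R^d$-valued $\psi$,
\[
b(X_n,\nu_n)\to b(X,\mu)\ \text{ in }\LL^1,\qquad \sigma(X_n,\nu_n)^{\mathsf T}\psi\to\sigma(X,\mu)^{\mathsf T}\psi\ \text{ in }\LL^2 .
\]
Hence $\EE\int_0^T\psi\cdot v_n\,dt\to\EE\int_0^T\psi\cdot v\,dt$. In view of \eqref{eq:moments}, $v_n\to v$ weakly in $\LL^2$. For fixed $t$ we now take weak $L^1$ limits in $X_n(t)=X_n(0)+\int_0^tv_n\,dr+R_n(t)$, and find that $X(t)=X(0)+\int_0^tv\,dr$ a.s. Both sides are continuous in $t$, so $(X,u)$ is a solution. By \eqref{eq:I2}, $z\doteq Z(X,u)$ satisfies $I(z)\le l$.

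\emph{Step 3: the currents.} Define $\sK:\LL^2\to\HH$ by $\sK w\doteq\EE\int_0^TK(t,X(t))w(t)\,dt$. For an orthonormal basis $\{e_i\}$ of $\HH$,
\[
\sum_i\|\sK^*e_i\|_{\LL^2}^2=\sum_i\EE\int_0^T|K(t,X(t))^*e_i|^2\,dt=\EE\int_0^T|K(t,X(t))|^2\,dt<\infty .
\]
Thus $\sK$ is Hilbert--Schmidt, hence compact, and $\sK(v_n-v)\to0$ in norm. Finally,
\[
\sJ(X_n,u_n)-\sJ(X,u)=\sK(v_n-v)+\EE\int_0^T\big(K(t,X_n(t))-K(t,X(t))\big)v_n(t)\,dt .
\]
By \eqref{eq:K}, the norm of the last term is at most $C\big(\EE\|X_n-X\|_\infty\big)^{1/2}\big(\EE\|v_n\|_2^2\big)^{1/2}$, which tends to $0$. So $Z(X_n,u_n)\to z$. \qed

\appendix
\section{}

\subsection{Proof of \eqref{eq:K}.}\label{sec:kernel}
We use two Sobolev embeddings. Since $s_1>\frac12$, the $H^{s_1}(U)$ norm of a scalar function controls its supremum \cite[Theorem 8.2]{DPV}. Since $s_2>\frac d2+1$, the $H^{s_2}(\R^d)$ norm controls the suprema of a function and of its first derivatives \cite[Theorem 9.17]{Fol}. For $\varphi\in\sD$, the triangle inequality shows that $t\mapsto\|\varphi(t,\cdot)\|_{H^{s_2}}$ has $H^{s_1}(U)$ norm at most $\|\varphi\|_\bs$. Therefore
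\[
\sup_{t,x}\big(|\varphi(t,x)|+|D_x\varphi(t,x)|\big)\le C\sup_t\|\varphi(t,\cdot)\|_{H^{s_2}}\le C\|\varphi\|_\bs .
\]
Now \eqref{eq:K} follows from the definition of $\|\cdot\|_{-\bs}$ and the mean value theorem. The maps $K$ and $K'$ are Borel because $\HH$ is separable and their pairings with each $\varphi\in\sD$ are continuous in $(t,x)$. \qed

\subsection{Condition \ref{c:sigma} Cannot Be Omitted.}
This example is not used above. It bears on the question of relaxing Condition \ref{c:sigma}, raised in \cite[Remark 2.2]{BC}. Take $d=m=T=1$, $b=0$, $x_j^N=0$ and
\[
\sigma(x,\nu)\doteq1\wedge\max\Big(|x|,\int|y|\,\nu(dy)\Big).
\]
Conditions \ref{c:lip} and \ref{c:init} hold, and the particles never leave $0$. So $P(Z^N\in G)=0$ for the open set $G$ of all $(\mu,\sJ)$ such that $\mu$ is not the point mass at the zero path.

Let $\tau\in(0,1]$ have distribution function $t^3$, let $X(t)\doteq(1\wedge(t/\tau))^6$, and let $\mu$ be the law of $X$. Then $\EE X(t)\ge t^3$, so $\sigma(X(t),\mu(t))\ge\max(X(t),t^3)$. The control $u(t)\doteq\dot X(t)/\sigma(X(t),\mu(t))$ therefore satisfies
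\[
0\le u(t)\le6\min\big(t^{-1},\,t^2\tau^{-6}\big)\qquad\text{for a.e. }t.
\]
Splitting the time integral at $\tau^2$ gives $\|u\|_2^2\le44\tau^{-2}$, and $\EE\tau^{-2}=3$. Thus $(X,u)$ is a solution with $Z(X,u)\in G$. Hence $\inf_GI<\infty$, and the lower bound fails.

\end{document}
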